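# The Gibbs measure of the Hopfield model with $p$-spin interactions in the spin-glass phase

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the Hopfield model with $p$-spin interactions and $\alpha N^{p-1}$ patterns. For every even $p\ge4$ we prove that, outside the retrieval phase and its boundary, the absolute replica overlaps converge jointly to those of the Ruelle cascade of the $p$-spin SK model. No perturbation is added to the Hamiltonian, and all temperatures are covered once $\alpha>8\ln2/p!$. It follows that the lumps carrying the Gibbs measure have Poisson–Dirichlet masses, and that they are pairs of pure states down to the Gardner temperature. The proof rests on a comparison with the Gaussian model. For $p\ge5$, the laws of finitely many replicas in the two models merge in total variation, and the logarithms of the partition functions, *not* divided by $N$, can be coupled to within $o(1)$. The region of validity is sharp. For even $p$ the quenched means of these logarithms differ by exactly the order $N^{2-p/2}$.

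## 1. Introduction and Results

The low temperature phase of the Gaussian $p$-spin Sherrington–Kirkpatrick (SK) model, first analysed rigorously by Talagrand [T1], is now well understood for even $p$. Aronow and Lopatto [AL] have identified the limiting law of its overlaps, and Zhou [Z1, Z2] has determined the shape of its Parisi measure at all temperatures. We ask whether this picture survives when the independent couplings are replaced by the dependent ones of Hebb's rule, as replica computations going back to Gardner [Ga] suggest.

The closest earlier work is that of Bovier and Niederhauser [BN]. For even $p\ge4$ they established a spin glass transition and bounded its temperature. For large $p$ they showed that the Gibbs measure is carried by disjoint "lumps". They also showed that, for almost every temperature in a certain range, the $k$ heaviest lumps do not have full mass if $p\ge p_k$. They did not identify the law of the overlap or of the masses, and they left open whether the lumps are pure states. We settle these questions here. The recent advances [ABC, BD] on the Hopfield model concern $p=2$ and the leading order of the free energy.

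We now define the model. Let $\mathcal S_N=\{-1,1\}^N$, $p\ge3$ and $M=\lfloor\alpha N^{p-1}\rfloor$. The letter $I$ runs over the $p$-element subsets of $\{1,\dots,N\}$, and $\sigma_I=\prod_{i\in I}\sigma_i$. Let $\xi_i^\mu$ be symmetric signs and $g^\mu_I$ standard Gaussian variables, all independent. Put
$$
X_\mu(\sigma)=\frac{\sqrt{p!}}{N^{p-1}}\sum_I\xi^\mu_I\sigma_I,\qquad
G_\mu(\sigma)=\frac{\sqrt{p!}}{N^{p-1}}\sum_I g^\mu_I\sigma_I,
$$
$$
U^H=\sum_{\mu\le M}X_\mu,\qquad U^G=\sum_{\mu\le M}G_\mu .
$$
Then $-U^H$ is the Hamiltonian of [BN], and $-U^G$ is the $p$-spin SK Hamiltonian with the same covariance.

For a function $U$ on $\mathcal S_N$ let $Z(U)=\mathbb E_\sigma e^{\beta U(\sigma)}$, where $\mathbb E_\sigma$ is the uniform average. We write $\mathcal G_U$ for the Gibbs measure and $\langle\cdot\rangle_U$ for the average over independent replicas $\sigma^1,\sigma^2,\dots$ drawn from it. The replica overlaps and the pattern overlaps are
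$$
R(\sigma,\sigma')=\frac1N\sum_i\sigma_i\sigma_i',\qquad R_{ll'}=R(\sigma^l,\sigma^{l'}),\qquad m_\mu(\sigma)=R(\sigma,\xi^\mu).
$$

Let $\Xi$ be the centred Gaussian process with covariance $NR(\sigma,\sigma')^p$. For $b>0$ set
$$
P_b(h)=\lim_{N\uparrow\infty}\frac1N\mathbb E\ln\mathbb E_\sigma e^{b\Xi(\sigma)+h\sum_i\sigma_i},\qquad
\Lambda_b(m)=\sup_{h\ge0}\{hm-P_b(h)+P_b(0)\}.
$$
The limit is given by the Parisi formula. Our region of parameters is
$$
\mathcal D=\{(\alpha,\beta):\alpha>\alpha_*(\beta\sqrt\alpha)\},\qquad
\alpha_*(b)=\frac{b^2}{p!}\sup_{0<m\le1}\Big(\frac{m^p}{\Lambda_b(m)}\Big)^2. \tag{1.1}
$$
From now on $b=\beta\sqrt\alpha$.

**Proposition 1.1:** *We have $\alpha_*(b)\le\min(4b^2,8\ln2)/p!$. Hence $(\alpha,\beta)\in\mathcal D$ if $\beta<\frac12\sqrt{p!}$ or if $\alpha>8\ln2/p!$.*

For comparison, the conditions used in [BN] are $\beta<e^{-2}\sqrt{p!}$ and $\alpha\ge2e^4\ln2/p!$. Either one implies $(\alpha,\beta)\in\mathcal D$.

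Our first theorem compares the two models at finite volume. Put
$$
(k,\delta_N)=(3,N^{2-p/2})\ \text{ for even }p,\qquad (k,\delta_N)=(4,N^{3-p})\ \text{ for odd }p.
$$
Thus $\delta_N\to0$ for $p\ge5$, and $\delta_N=1$ for $p=3,4$.

**Theorem 1.2:** *Let $p\ge3$ and $(\alpha,\beta)\in\mathcal D$. There is a constant $C$ such that the following holds for all large $N$ and all $n\ge1$. If $F:\mathbb R\times\mathcal S_N^n\to\mathbb R$ is $C^k$ in its first argument $z$, with $|\partial_z^jF|\le1$ for $0\le j\le k$, then*
$$
\Big|\mathbb E\langle F(\ln Z(U^H),\sigma^1,\dots,\sigma^n)\rangle_{U^H}-\mathbb E\langle F(\ln Z(U^G),\sigma^1,\dots,\sigma^n)\rangle_{U^G}\Big|\le Cn^k\delta_N. \tag{1.2}
$$
*In particular $\|\mathbb E\,\mathcal G_{U^H}^{\otimes n}-\mathbb E\,\mathcal G_{U^G}^{\otimes n}\|_{TV}\le Cn^k\delta_N$. Moreover, with $W_1$ the Wasserstein distance between laws,*
$$
|\mathbb E\ln Z(U^H)-\mathbb E\ln Z(U^G)|\le C\delta_N,\qquad W_1\big(\ln Z(U^H),\ln Z(U^G)\big)\le C\delta_N^{1/k}, \tag{1.3}
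$$
*and*
$$
\mathbb E\,\mathcal G_{U^H}\Big(\max_\mu|m_\mu|>\sqrt{12p\ln N/N}\Big)\le C/N. \tag{1.4}
$$

**Remark:** Let $b_c$ be the largest $b$ with $P_b(0)=b^2/2$. By (1.3), the limiting free energy in $\mathcal D$ is $P_b(0)$. For $\alpha>8\ln2/p!$ it therefore departs from $\alpha\beta^2/2$ exactly at $\beta=b_c/\sqrt\alpha$.

We turn to the main result. For a finitely supported probability measure $\zeta$ on $[0,1]$, let $\mathrm{RPC}(\zeta)$ be the law of the overlaps $(Q_{ll'})_{l<l'}$ of replicas drawn from the Ruelle probability cascade in which $Q_{12}$ has law $\zeta$. The definition extends to all $\zeta$ by weak continuity [P2, Chapter 2]. Let $\zeta_b$ be the Parisi measure of $b\Xi$ in zero field.

**Theorem 1.3:** *Let $p\ge4$ be even and $(\alpha,\beta)\in\mathcal D$. Under $\mathbb E\langle\cdot\rangle_{U^H}$, the array $(|R_{ll'}|)_{l<l'}$ converges in law to $\mathrm{RPC}(\zeta_b)$.*

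So the absolute overlaps are asymptotically ultrametric and satisfy all the Ghirlanda–Guerra identities, and the law of $|R_{12}|$ tends to $\zeta_b$. By [Z1, Z2] there is a second critical value $b_G>b_c$ such that:

- for $b\le b_c$, $\zeta_b=\delta_0$;
- for $b_c<b\le b_G$, $\zeta_b$ consists of two atoms, one of them at $0$;
- for $b>b_G$, the support of $\zeta_b$ is $\{0\}\cup[q,q']$ with $0<q<q'<1$.

The Hopfield model thus has a second transition, to full replica symmetry breaking. Put $w=\zeta_b(\{0\})>0$, and for $b>b_c$ let $q$ be the smallest positive point of the support.

**Corollary 1.4:** *In the setting of Theorem 1.3, let $b>b_c$. There is a random partition of $\mathcal S_N$ into sets $\mathcal C_j=-\mathcal C_j$, $j\ge1$, with the following properties.*

*(i) The sequence $(\mathcal G_{U^H}(\mathcal C_j))_j$ converges in law in $\ell^1$ to the Poisson–Dirichlet distribution $\mathrm{PD}(w,0)$.*

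*(ii) For each $\gamma>0$, with probability tending to one, $|R_{12}|\le\gamma$ if the two replicas lie in different sets, and $|R_{12}|\ge q-\gamma$ if they lie in the same set.*

*(iii) If $b\le b_G$, each $\mathcal C_j$ is a disjoint union $\mathcal C_j^+\cup(-\mathcal C_j^+)$ of two pure states. That is, with probability tending to one, $|R_{12}-q|\le\gamma$ if both replicas lie in the same $\mathcal C_j^+$.*

The last theorem shows that neither the region nor, for even $p$, the first bound in (1.3) can be improved.

**Theorem 1.5:** *(i) Let $p\ge3$ and $\alpha<\alpha_*(b)$. There are $c,\eta>0$ such that $\ln Z(U^H)\ge\ln Z(U^G)+cN$ with probability tending to one, and $\mathbb E\,\mathcal G_{U^H}(\max_\mu|m_\mu|>\eta)\to1$.*

*(ii) Let $p\ge4$ be even and $(\alpha,\beta)\in\mathcal D$. Put $\Delta=\det\big(R_{ll'}^{p/2}\big)_{l,l'\le3}$. Then*
$$
N^{p/2-2}\big(\mathbb E\ln Z(U^H)-\mathbb E\ln Z(U^G)\big)=\frac{\alpha\beta^3}6\binom p{p/2}^{3/2}\mathbb E\langle\Delta\rangle_{U^G}+o(1),
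$$
*and $w^2-o(1)\le\mathbb E\langle\Delta\rangle_{U^G}\le1$.*

**Remark:** We do not treat the curve $\alpha=\alpha_*(b)$. Theorem 1.3 is confined to even $p$ because it uses [AL]. For $p=3$ we obtain no information on the replica overlaps.

The comparison uses Lindeberg's method. For independent couplings this was applied to free energies in [CH, Ch] and to Gibbs measures in [AC3, C]. Here a whole pattern is exchanged at each step. A single pattern can change the energy by order $N$, so we must show that none of the intermediate systems retrieves a pattern. For this we borrow two ideas from the case $p=2$. One is to set aside the finitely many patterns with large overlap [ABC, BD]. The other is to reduce them to a single pattern by concavity in the squared field [ABC].

Two further steps lead to Theorem 1.3. First, $U^G$ differs from $\sqrt\alpha\,\Xi$ by a field of order one, which could affect the Gibbs measure. We remove this field by proving a converse to the stability of Ruelle cascades. Second, for $p=4$ the Lindeberg error does not vanish. We reproduce it by a tight number of bounded random fields, under which the cascade is invariant.

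Section 2 treats the Gaussian model and proves Proposition 1.1. Section 3 deals with a truncated Hamiltonian, and Section 4 removes the truncation. Theorem 1.2 is proved in Section 5, Theorem 1.3 and Corollary 1.4 in Section 6, and Theorem 1.5 in Section 7. Constants may depend on $p,\alpha,\beta$, and $N$ is always large.

## 2. The Gaussian Model

Put $v(s)=b^2s^p$ and drop the index $b$ from $P_b$ and $\Lambda_b$. For a probability measure $\zeta$ on $[0,1]$ write $\zeta(s)=\zeta([0,s])$. Let $\Phi$ solve
$$
\partial_s\Phi+\tfrac12v''(\Phi_{xx}+\zeta\Phi_x^2)=0,\qquad\Phi(1,x)=\ln\cosh x,
$$
and set $\mathcal P(\zeta,h)=\Phi(0,h)-\frac12\int_0^1sv''(s)\zeta(s)\,ds$. We use the following known results.

**(G1)** $P(h)=\min_\zeta\mathcal P(\zeta,h)$ [T2, P1]. If the field term is replaced by $\sum_ih_i\sigma_i$, with bounded i.i.d. $h_i$ independent of $\Xi$, then the upper limit of the mean free energy is at most $\mathbb E\mathcal P(\zeta,h_1)$ for every $\zeta$. See [Gu] and [T4, Section 14.4].

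**(G2)** $\Phi$ is even and smooth in $x$, its $x$-derivatives are bounded, $|\Phi_x|\le1$, and $0<\Phi_{xx}\le1$ [AC1, AC2].

**(G3)** At $h=0$ the minimizer $\zeta_b$ is unique [AC2], and $\partial_bP_b(0)=b(1-\int s^pd\zeta_b)$ [P3]. Take $\zeta=\zeta_b$, let $B$ be a Brownian motion, and define
$$
d\omega_s=v''\zeta\,\Phi_x(s,\omega_s)\,ds+\sqrt{v''}\,dB_s,\quad\omega_0=0,\qquad\Gamma(s)=\mathbb E\Phi_x(s,\omega_s)^2 .
$$
Then $\Gamma(s)=s$ on the support of $\zeta_b$ [AC1].

**(G4)** For even $p$, the array $(|R_{ll'}|)_{l<l'}$, sampled from the Gibbs measure proportional to $e^{b\Xi}$ and averaged over $\Xi$, converges in law to $\mathrm{RPC}(\zeta_b)$ [AL].

The function $P$ is even, convex and $1$-Lipschitz, and $P(h)\ge|h|-\ln2$. By (G1) and (G2), $P(h)-h^2/2$ is concave. Hence $P$ is continuously differentiable.

**Lemma 2.1:** *For every $\zeta$, $\Phi_{xxx}\le0$ on $\{x\ge0\}$. Consequently $y\mapsto\mathcal P(\zeta,\sqrt y)$ is concave.*

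**Proof:** The concavity is known [ABC], and we include the short argument. The function $u=\Phi_{xxx}$ solves
$$
\partial_su+\tfrac12v''(u_{xx}+2\zeta\Phi_xu_x+6\zeta\Phi_{xx}u)=0 .
$$
It vanishes at $x=0$, and $u(1,x)\le0$ for $x\ge0$. The Feynman–Kac formula on the half-line gives $u\le0$ there. So $\Phi_x(0,\cdot)$ is concave on $[0,\infty)$ and vanishes at $0$. Therefore $\Phi_x(0,x)/x$ is nonincreasing, which is the second claim. $\square$

**Proof of Proposition 1.1:** Take $\zeta=\zeta_b$ and put $\chi=\Phi_{xx}(0,0)$. By (G1) and Lemma 2.1,
$$
P(h)-P(0)\le\Phi(0,h)-\Phi(0,0)\le\chi h^2/2 .
$$
Hence $\Lambda(m)\ge m^2/(2\chi)$ and $\alpha_*(b)\le4b^2\chi^2/p!$.

Itô's formula gives $\Gamma'=v''\,\mathbb E\Phi_{xx}(s,\omega_s)^2$ and $\frac d{ds}\mathbb E\Phi_{xx}(s,\omega_s)=-\zeta\Gamma'$. Since $\Phi_{xx}=1-\Phi_x^2$ at $s=1$, (G3) yields
$$
\chi=1-\Gamma(1)+\int_0^1\zeta\,\Gamma'\,ds=1-\int\Gamma\,d\zeta_b\le1-\int s^pd\zeta_b=\frac{\partial_bP_b(0)}b .
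$$
Now $P_b(0)$ is convex in $b$ and at most $b\sqrt{2\ln2}$, so its derivative is at most $\sqrt{2\ln2}$. Thus $b\chi\le\min(b,\sqrt{2\ln2})$. $\square$

## 3. Estimates on the Truncated Hamiltonian

### 3.1. A single pattern

Put
$$
\varepsilon=N^{1-p/2},\qquad\lambda=\beta/\sqrt{p!},\qquad x_\mu=\sqrt N\,m_\mu .
$$
Note that $M\varepsilon^2\le\alpha N$ and $M\varepsilon^k\le\alpha\delta_N$.

Let $e_j$ be the $j$-th elementary symmetric polynomial of $N$ signs whose sum is $\sqrt Nx$. The quantities $h_j=j!N^{-j/2}e_j$ satisfy
$$
h_0=1,\qquad h_1=x,\qquad h_{j+1}=xh_j-j\big(1-\tfrac{j-1}N\big)h_{j-1}.
$$
So $h_p(x)=x^p-\big(\binom p2+O(N^{-1})\big)x^{p-2}+\cdots$ is a polynomial of the parity of $p$ with bounded coefficients. As $X_\mu=\varepsilon h_p(x_\mu)/\sqrt{p!}$, we get
$$
|X_\mu|\le C\varepsilon(1+|x_\mu|^p),\qquad|\beta X_\mu-\lambda Nm_\mu^p|\le C. \tag{3.1}
$$
Both $X_\mu$ and $G_\mu$ are centred with covariance $\varepsilon^2K(R)$, where, uniformly in $R$,
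$$
K(R)=N^{-p/2}h_p(\sqrt NR)=R^p-\tbinom p2N^{-1}R^{p-2}+O(N^{-2}). \tag{3.2}
$$

Define the truncated field $\widetilde X_\mu=X_\mu\mathbf 1_{\{|m_\mu|\le\eta\}}$. By (3.1), $|\widetilde X_\mu|\le C\varepsilon+C\eta^{p-2}x_\mu^2$. We fix $\eta\in(0,1)$ so small that
$$
\beta|\widetilde X_\mu|\le1+x_\mu^2/8. \tag{3.3}
$$
For a Gaussian term we use the same notation with $x_\mu=G_\mu/\varepsilon$ and $\widetilde G_\mu=G_\mu$. Then (3.3) and the first bound in (3.1) hold for it as well. In both cases $\mathbb Ee^{x_\mu(\sigma)^2/4}\le\sqrt2$ for each $\sigma$.

For a probability measure $\nu$, let $\nu^Y$ be the probability measure proportional to $e^Y\nu$.

**Lemma 3.1:** *Let $\nu$ be a random probability measure on $\mathcal S_N$, independent of $x=x_\mu$. Let $Y$ be any random function with $|Y|\le1+x^2/8$. Then $\mathbb E\,\nu^Y(e^{x^2/12})\le6$.*

**Proof:** By Jensen's inequality, $\nu(e^Y)\ge e^{-1-\nu(x^2)/8}\ge e^{-1}\nu(e^{x^2/4})^{-1/2}$. Hence $\nu^Y(e^{x^2/8})\le e^2\nu(e^{x^2/4})^{3/2}$, and
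$$
\nu^Y(e^{x^2/12})\le\nu^Y(e^{x^2/8})^{2/3}\le e^{4/3}\nu(e^{x^2/4}).
$$
The right side has mean at most $e^{4/3}\sqrt2<6$. $\square$

We also record the form of the Taylor coefficients. For a nonzero finite measure $\rho$ on $\mathcal S_N$ put $L_\rho(U)=\ln\int e^{\beta U}d\rho$. Let
$$
\Psi(U)=\langle F(L_\rho(U),\sigma^1,\dots,\sigma^n)\rangle_U ,
$$
where the Gibbs measure has reference measure $\rho$. Along $U=V+tY$ we have
$$
\frac d{dt}\Psi=\beta\Big\langle\partial_zF\cdot Y(\sigma^{n+1})+F\cdot\Big(\sum_{l\le n}Y(\sigma^l)-nY(\sigma^{n+1})\Big)\Big\rangle_{V+tY}.
$$
By induction, the $j$-th derivative is a linear combination of terms
$$
\beta^j\big\langle\partial_z^iF\cdot Y(\sigma^{l_1})\cdots Y(\sigma^{l_j})\big\rangle_{V+tY},\qquad0\le i\le j, \tag{3.4}
$$
whose coefficients have total absolute value at most $(2n+2j)^j$. If $n=0$, only terms with $i\ge1$ occur. When the functions $\partial_z^iF$ that occur are bounded by one, Hölder's inequality gives
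$$
\Big|\frac{d^j}{dt^j}\Psi(V+tY)\Big|\le C_j(n+1)^j\langle|Y|^j\rangle_{V+tY}. \tag{3.5}
$$
If $Y$ is independent of $V$, the mean of (3.4) at $t=0$ involves $Y$ only through its joint moments of order $j$.

### 3.2. Hybrid systems

A *hybrid* is a sum $U=\sum_{\mu\le M}t_\mu Y_\mu$ with deterministic $t_\mu\in[0,1]$, where $Y_\mu=X_\mu$ for $\mu$ in a deterministic set $A$ and $Y_\mu=G_\mu$ otherwise. Its truncation, variance deficit and retrieval set are
$$
\widetilde U=\sum_\mu t_\mu\widetilde Y_\mu,\qquad d(U)=\varepsilon^2\sum_\mu(1-t_\mu^2),\qquad
\mathcal B=\{\sigma:|m_\mu(\sigma)|>\eta\text{ for some }\mu\in A\}.
$$
The next result holds for all $\alpha,\beta>0$.

**Proposition 3.2:** *For $r\ge2$, uniformly in the hybrid $U$ and the deterministic measure $\rho$,*
$$
\|L_\rho(\widetilde U)-\mathbb EL_\rho(\sqrt\alpha\,\Xi)\|_{L^r}\le C_r\big(\sqrt N+d(U)\big), \tag{3.6}
$$
$$
\mathbb P\big[L_\rho(U)<L_\rho(\widetilde U)-\ln2\big]\le12Me^{-\eta^2N/12}. \tag{3.7}
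$$

**Proof:** Let $V$ be independent of the disorder with index $\mu$. Lemma 3.1 and (3.1) give, for any reference measure,
$$
\mathbb E\langle|\widetilde Y_\mu|^r\rangle_{V+t\widetilde Y_\mu}\le C_r\varepsilon^r,\qquad0\le t\le1. \tag{3.8}
$$
Integrating in $t$, we see that deleting the $\mu$-th term changes $L_\rho(\widetilde U)$ by at most $C_r\varepsilon$ in $L^r$. Reveal the terms one at a time. The increments of the resulting Doob martingale then have $L^r$ norm at most $2C_r\varepsilon$. By Burkholder's inequality,
$$
\|L_\rho(\widetilde U)-\mathbb EL_\rho(\widetilde U)\|_{L^r}\le C_r\sqrt{M\varepsilon^2}\le C_r\sqrt N .
$$

To compare the means, replace $t_\mu\widetilde Y_\mu$ by $G_\mu$, one index at a time, and expand to second order. The truncation changes the first two moments by an exponentially small amount. By (3.5) and (3.8), each replacement costs at most $C(1-t_\mu^2)\varepsilon^2+C\varepsilon^3$. The total is at most $C(d(U)+\sqrt N)$. By (3.2), the covariances of $U^G$ and $\sqrt\alpha\,\Xi$ differ by $O(1)$. Gaussian interpolation shows that the corresponding means of $L_\rho$ differ by $O(1)$ too. This proves (3.6).

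By Lemma 3.1 and a union bound, the probability measure proportional to $e^{\beta\widetilde U}\rho$ gives $\mathcal B$ a mean mass of at most $6Me^{-\eta^2N/12}$. Since $U=\widetilde U$ outside $\mathcal B$, Markov's inequality gives (3.7). $\square$

## 4. Absence of Retrieval

In this section $(\alpha,\beta)\in\mathcal D$. By (1.1),
$$
\Lambda(m)>\lambda m^p\qquad\text{for }0<m\le1. \tag{4.1}
$$
We call a family of events *overwhelming* if their complements have probability at most $C_rN^{-r}$ for every $r$, uniformly over the family. An intersection of polynomially many such events is again overwhelming.

**Proposition 4.1:** *For every $r$, $\mathbb E\,\mathcal G_U(\mathcal B)\le C_rN^{-r}$, uniformly over hybrids with $d(U)\le\sqrt N$.*

**Proof:** Let $\ell_0=\lceil2/\eta^2\rceil$. By Hoeffding's inequality, the event that all pairs of distinct patterns have overlap at most $1/\ell_0$ in absolute value is overwhelming. On this event the overlap matrix of any $\ell_0$ patterns has norm at most $2$. The sum of $m_\mu(\sigma)^2$ over these patterns is then at most $2$, for every $\sigma$. Hence $\mathcal B$ is the union of the sets
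$$
\mathcal B_S=\big\{\sigma:\{\mu\in A:|m_\mu(\sigma)|>\eta\}=S\big\},\qquad S\subset A,\quad1\le|S|<\ell_0 .
$$

We first bound the energy of the patterns in $S$ by finitely many linear functions. Let $1\le\ell<\ell_0$, and let $y\in[-1,1]^\ell$ have Euclidean norm $|y|\ge\eta$. There is an $h\in\mathbb R^\ell$ with
$$
h\cdot y-P(|h|)+P(0)>\lambda\sum_j|y_j|^p .
$$
Indeed, take $h$ parallel to $y$. If $|y|\le1$, use (4.1) and $\sum_j|y_j|^p\le|y|^p$. If $|y|>1$, take $|h|$ large and use that $P$ is $1$-Lipschitz. By compactness there are $c>0$ and finite sets $\mathcal H_\ell\subset\mathbb R^\ell$ such that, for all these $y$,
$$
\lambda\sum_j|y_j|^p\le\max_{h\in\mathcal H_\ell}\{h\cdot y-P(|h|)+P(0)\}-4c. \tag{4.2}
$$

Fix $S$, and let $U_S$ be the hybrid obtained by setting $t_\mu=0$ for $\mu\in S$. On $\mathcal B_S$, (3.1) gives
$$
\beta U\le\beta\widetilde U_S+\lambda N\sum_{\mu\in S}|m_\mu|^p+C .
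$$
Write $\xi_i^S=(\xi_i^\mu)_{\mu\in S}$ and $\rho_h(\sigma)=2^{-N}\exp\sum_i(h\cdot\xi_i^S)\sigma_i$. By (4.2),
$$
\mathbb E_\sigma\mathbf 1_{\mathcal B_S}e^{\beta U}\le C\sum_{h\in\mathcal H_{|S|}}\exp\Big(L_{\rho_h}(\widetilde U_S)+N\big(P(0)-P(|h|)-4c\big)\Big). \tag{4.3}
$$

We claim that the event
$$
L_{\rho_h}(\widetilde U_S)\le N\big(P(|h|)+c\big) \tag{4.4}
$$
is overwhelming. The field $\widetilde U_S$ is independent of $\xi^S$, so (3.6) applies conditionally on $\xi^S$. It allows us to replace the left side by $\mathbb E_\Xi L_{\rho_h}(\sqrt\alpha\,\Xi)$, at a cost $cN/3$. This function of $\xi^S_1,\dots,\xi^S_N$ has bounded differences. We may therefore replace it by its mean, at a further cost $cN/3$. By (G1) and Lemma 2.1, the upper limit of this mean divided by $N$ is at most
$$
\inf_\zeta\mathbb E\mathcal P(\zeta,h\cdot\xi_1^S)\le\inf_\zeta\mathcal P(\zeta,|h|)=P(|h|),
$$
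because $\mathbb E(h\cdot\xi_1^S)^2=|h|^2$. The claim follows.

There are polynomially many pairs $(S,h)$. By (4.3) and (4.4), the event $\mathbb E_\sigma\mathbf 1_{\mathcal B}e^{\beta U}\le e^{N(P(0)-2c)}$ is overwhelming. By Proposition 3.2, so is the event $Z(U)\ge e^{N(P(0)-c)}$. On their intersection $\mathcal G_U(\mathcal B)\le e^{-cN}$. $\square$

**Corollary 4.2:** *Uniformly in $\mu$, in $y\ge0$ and in hybrids with $d(U)\le\sqrt N$,*
$$
\mathbb E\,\mathcal G_U(|x_\mu|>y)\le12e^{-y^2/12}+C_rN^{-r},\qquad\mathbb E\langle|Y_\mu|^r\rangle_U\le C_r\varepsilon^r. \tag{4.5}
$$

**Proof:** For a Gaussian term both bounds follow from Lemma 3.1. Let $\mu\in A$, let $\nu$ be the Gibbs measure of $U-t_\mu X_\mu+t_\mu\widetilde X_\mu$, and put $E=\{|m_\mu|\le\eta\}$. The measures $\mathcal G_U$ and $\nu$ are proportional on $E$. Hence
$$
\mathcal G_U(|x_\mu|>y)\le\mathcal G_U(\mathcal B)+2\nu(|x_\mu|>y)+\mathbf 1_{\{\nu(E)<1/2\}} .
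$$
Lemma 3.1 gives $\mathbb E\nu(e^{x_\mu^2/12})\le6$. Together with Proposition 4.1, this proves the first bound. The second follows by integration, using (3.1) and $|x_\mu|\le\sqrt N$. $\square$

## 5. Comparison with the SK Model: Proof of Theorem 1.2

Let $V_\mu=\sum_{\mu'<\mu}X_{\mu'}+\sum_{\mu'>\mu}G_{\mu'}$, and define $\Psi$ as in Section 3.1 with $\rho$ uniform. Then
$$
\mathbb E\Psi(U^H)-\mathbb E\Psi(U^G)=\sum_{\mu\le M}\big(\mathbb E\Psi(V_\mu+X_\mu)-\mathbb E\Psi(V_\mu+G_\mu)\big). \tag{5.1}
$$
The fields $X_\mu$ and $G_\mu$ have the same joint moments of order less than $k$. For orders one and two this was noted in (3.2). For odd $p$ both fields are symmetric in law, so their third moments vanish.

Expand the two terms of each summand about $V_\mu$, with integral remainder of order $k$. By (3.4), the Taylor polynomials have equal means. For $0\le t\le1$, both $V_\mu+tX_\mu$ and $V_\mu+tG_\mu$ are hybrids with deficit at most $\varepsilon^2$. By (3.5) and (4.5), the remainders have mean absolute value at most $C(n+1)^k\varepsilon^k$. Summing over $\mu$ gives (1.2).

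The same argument with $n=0$ needs no bound on $F$ itself. The choice $F(z)=z$ gives the first bound in (1.3). Next let $\varphi$ be $1$-Lipschitz, and let $F$ be its convolution with a centred Gaussian density of variance $s^2\le1$. Then $|F-\varphi|\le s$, and the derivatives of $F$ of orders $1,\dots,k$ are bounded by $Cs^{1-k}$. Hence
$$
|\mathbb E\varphi(\ln Z(U^H))-\mathbb E\varphi(\ln Z(U^G))|\le2s+Cs^{1-k}\delta_N .
$$
Taking $s=\delta_N^{1/k}$ gives the second bound in (1.3). Finally, (1.4) follows from (4.5) with $y^2=12p\ln N$ and a union bound. $\square$

For even $p$ we shall also need the third moments. We have $\mathbb E\,\xi^\mu_I\xi^\mu_{I'}\xi^\mu_{I''}=1$ if each index of $I\cup I'\cup I''$ lies in exactly two of the three sets, and the expectation is zero otherwise. Such triples correspond to ordered triples of disjoint sets of size $p/2$, namely the pairwise intersections. Write the sum over these sets as a sum over $3p/2$ distinct indices. Allowing indices to coincide adds $O(N^{3p/2-1})$ terms. Therefore, uniformly in the configurations,
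$$
\mathbb E\prod_{l=1}^3X_\mu(\sigma^l)=\varepsilon^3\binom p{p/2}^{3/2}\Big((R_{12}R_{13}R_{23})^{p/2}+O(N^{-1})\Big). \tag{5.2}
$$

## 6. Results on the Replica Overlap

In this section $p\ge4$ is even and $(\alpha,\beta)\in\mathcal D$. We call a sequence of random probability measures $\nu=\nu_N$ on $\mathcal S_N$ *cascading* if $(|R_{ll'}|)_{l<l'}$ converges in law to $\mathrm{RPC}(\zeta_b)$ under $\mathbb E\nu^{\otimes\infty}$. The letter $f$ denotes a continuous function of the absolute overlaps of $n$ replicas, and $\pi(f)$ is its mean under $\mathrm{RPC}(\zeta_b)$. We write $\nu(F)$ also for the average of a function of several replicas.

### 6.1. Tilting a cascade

We use a standard sampling approximation (compare [P2, Theorem 1.3]). For a bounded function $F$ of $n$ replicas, and replicas $\sigma^1,\dots,\sigma^j$ drawn from $\nu$, put
$$
T_j=\frac{\sum_{l_1,\dots,l_n\le j}F(\sigma^{l_1},\dots,\sigma^{l_n})\,e^{Y(\sigma^{l_1})+\dots+Y(\sigma^{l_n})}}{\big(\sum_{l\le j}e^{Y(\sigma^l)}\big)^n}.
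$$
Chebyshev's inequality, applied to numerator and denominator, shows that
$$
\lim_{j\uparrow\infty}\sup_N\mathbb E|T_j-\nu^Y(F)|=0\quad\text{if the variables }\nu(e^{2Y})/\nu(e^Y)^2\text{ are tight.} \tag{6.1}
$$
This ratio is at most $\nu(e^{2Y})\nu(e^{-2Y})$. It is therefore tight if $Y$ is independent of $\nu$ and $\mathbb Ee^{2|Y(\sigma)|}$ is uniformly bounded. Note that the weights in $T_j$ depend only on the differences $Y(\sigma^l)-Y(\sigma^1)$.

In the next two lemmas $y=y_N$ is a centred Gaussian field on $\mathcal S_N$, independent of $\nu$. Its covariance is $c(R^2)+o(1)$ uniformly, where $c$ is a polynomial with nonnegative coefficients and $c(0)=0$. The first lemma restates the Bolthausen–Sznitman invariance.

**Lemma 6.1:** *Let $\nu$ be cascading.*

*(i) If $g$ is continuous and grows at most linearly, then $\nu^{g(y)}$ is cascading.*

*(ii) The pair consisting of $(|R_{ll'}|)$ and $(y(\sigma^l)-y(\sigma^1))_l$ has the same limit law under $\mathbb E(\nu^y)^{\otimes\infty}$ as under $\mathbb E\nu^{\otimes\infty}$.*

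**Proof:** Consider first a cascade with finitely many levels. There $y$ is a sum of independent Gaussian increments along the path to a leaf, plus an independent Gaussian variable for each replica which brings the variance to $c(1)$. The invariance theorem ([BS], [P2, Chapters 2 and 4]) says that the tilted, normalized and reordered weights have their original law, and are independent of the reordered increments. Under a linear tilt, the increments remain independent Gaussian variables with the same variances. Their means are deterministic and depend only on the level, so they cancel in differences. Thus both assertions hold exactly for such a cascade.

In general, let $F$ be a bounded continuous function of the absolute overlaps and the values $y(\sigma^l)$. Before tilting, these values are conditionally Gaussian given the replicas, with covariance $c(R_{ll'}^2)+o(1)$. So, up to $o(1)$, $\mathbb ET_j$ is the mean of a fixed continuous function of the absolute overlaps. It therefore has the same limit along $\nu_N$ as along finite cascades whose overlap laws tend to $\zeta_b$. The approximation (6.1) holds along both sequences, and the lemma follows. $\square$

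The converse is what we need in order to use (G4).

**Lemma 6.2:** *If $\nu^y$ is cascading, then so is $\nu$.*

**Proof:** Let $y'$ be an independent copy of $y$, and put $u=y+y'$. Apply Lemma 6.1 to the measure $\nu^y$ and the field $y'$. Part (i) shows that $\nu^u$ is cascading. For $\theta\in\mathbb R^n$ with $\sum_l\theta_l=0$, put $\Theta=\sum_{l,l'}\theta_l\theta_{l'}c(R_{ll'}^2)$. Part (ii) gives, for every $f$,
$$
\mathbb E\,\nu^u\big(f\,e^{i\sum_l\theta_ly'(\sigma^l)}\big)\longrightarrow\pi\big(fe^{-\Theta/2}\big). \tag{6.2}
$$

Write $y'=\frac12u+\frac12(y'-y)$. The second summand is independent of $(\nu,u)$ and has half the covariance of $y$. Integrating it out, we find that the left side of (6.2) equals
$$
\mathbb E\,\nu^u\big(fe^{-\Theta/4}e^{\frac i2\sum_l\theta_lu(\sigma^l)}\big)+o(1).
$$
Now replace $f$ by $fe^{\Theta/4}$, and then $\theta$ by $2\theta$. This gives
$$
\mathbb E\,\nu^u\big(f\,e^{i\sum_l\theta_lu(\sigma^l)}\big)\longrightarrow\pi\big(fe^{-\Theta}\big). \tag{6.3}
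$$

Let $u^*$ be a copy of $u$ independent of everything else. As $\nu^u$ is cascading, (6.3) also holds with $u^*(\sigma^l)$ in place of $u(\sigma^l)$. So, under $\mathbb E(\nu^u)^{\otimes\infty}$, the absolute overlaps and the differences of $u$ have the same joint limit law as the absolute overlaps and the differences of $u^*$.

Apply (6.1) to the measure $\nu^u$ and $F=f$, once with $Y=-u$ and once with $Y=-u^*$. In the first case the ratio in (6.1) equals $\nu(e^u)\nu(e^{-u})$, which is tight. In the second case it is tight by independence. For each $j$, the two values of $\mathbb ET_j$ have the same limit. Hence
$$
\mathbb E\,\nu(f)=\mathbb E\,(\nu^u)^{-u}(f)=\mathbb E\,(\nu^u)^{-u^*}(f)+o(1).
$$
The right side tends to $\pi(f)$ by Lemma 6.1(i). $\square$

**Corollary 6.3:** *If $U$ is a purely Gaussian hybrid and $d(U)$ is bounded in $N$, then $\mathcal G_U$ is cascading.*

**Proof:** The covariance of $U$ is $(\alpha N-a_N)K(R)$, with $a_N\ge0$ bounded. Passing to subsequences, we may assume $a_N\to a$. The kernel $R^p-K(R)$ is positive semidefinite, because it is $N^{-p}$ times the sum of $\prod_{l\le p}\sigma_{i_l}\sigma'_{i_l}$ over the $p$-tuples with a repeated index. Thus $b\Xi$ has the law of $\beta U+y$, with $y$ an independent Gaussian field. By (3.2), the covariance of $y$ is
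$$
\beta^2\Big(\alpha\tbinom p2R^{p-2}+aR^p\Big)+o(1).
$$
By (G4), $(\mathcal G_U)^y$ is cascading, and Lemma 6.2 applies. $\square$

### 6.2. Proof of Theorem 1.3

We prove a slightly more general statement, which is needed in Section 7.

**Proposition 6.4:** *Let $U=U_N$ be any sequence of hybrids such that $t_\mu=1$ for $\mu\in A$ and $d(U)$ is bounded. Then $\mathcal G_U$ is cascading.*

**Proof:** For $p\ge6$, replace each $X_\mu$ by $G_\mu$ as in Section 5. This changes $\mathbb E\langle f\rangle$ by $O(\delta_N)=o(1)$, and Corollary 6.3 concludes the proof.

Let $p=4$, so that $\varepsilon=1/N$ and $M\varepsilon^3\le\alpha$. We construct a replacement for $X_\mu$ which also matches the third moments. Let $y_\mu$ be independent centred Gaussian fields with covariance $R^2$, and let $g(y)=(y^2-1)/\sqrt2$. By Wick's formula, $g(y_\mu)$ is centred, has covariance $R^4$, and has third moments $2^{3/2}(R_{12}R_{13}R_{23})^2$.

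Fix $\gamma\in(0,1)$. Replacing $g$ by $g_\gamma=\min(g,1/\gamma)$ changes these moments by $O(\gamma^3)$. Put
$$
\vartheta=3^{3/2}\varepsilon^3/\gamma^3,\qquad\tau^2=1-\vartheta\gamma^2/\varepsilon^2=1-3^{3/2}\varepsilon/\gamma .
$$
Let $\kappa_\mu$ be independent $\{0,1\}$-valued variables of mean $\vartheta$, and define
$$
J_\mu=\kappa_\mu\,\gamma\,g_\gamma(y_\mu),\qquad W_\mu=\tau G_\mu+J_\mu .
$$
Then $|J_\mu|\le\kappa_\mu$. The variable $\kappa=\sum_\mu\kappa_\mu$ is binomial with mean at most $3^{3/2}\alpha/\gamma^3$. For fixed $\gamma$, its exponential moments are therefore bounded in $N$.

The joint moments of $W_\mu$ of orders one, two and three are, respectively,
$$
O(\varepsilon^3\gamma),\qquad
\varepsilon^2K(R)+\vartheta\gamma^2\big(R^4-K(R)+O(\gamma^3)\big),\qquad
6^{3/2}\varepsilon^3(R_{12}R_{13}R_{23})^2+O(\varepsilon^3\gamma).
$$
By (3.2) and (5.2), they agree with those of $X_\mu$ up to $C\gamma\varepsilon^3+C(\gamma)\varepsilon^4$. Here and below, $C$ does not depend on $\gamma$.

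Replace $X_\mu$ by $W_\mu$ for $\mu\in A$, one index at a time, and expand $\langle f\rangle$ with remainder of order four. At each step the sum of the other terms has the form $V=V^0+J$. Here $V^0$ is a hybrid with deficit at most $C/\gamma$, and $|J|\le\kappa$. Since $\kappa$ is independent of $(V^0,X_\mu)$, (4.5) gives, for $0\le t\le1$,
$$
\mathbb E\langle X_\mu^4\rangle_{V+tX_\mu}\le\mathbb Ee^{2\beta\kappa}\;\mathbb E\langle X_\mu^4\rangle_{V^0+tX_\mu}\le C(\gamma)\varepsilon^4 .
$$
For the other remainder, use $|J_\mu|\le1$, (3.8), and the independence of $J_\mu$ from $(V,G_\mu)$:
$$
\mathbb E\langle W_\mu^4\rangle_{V+tW_\mu}\le8e^{2\beta}\,\mathbb E\langle G_\mu^4+J_\mu^4\rangle_{V+t\tau G_\mu}\le C(\varepsilon^4+\gamma\varepsilon^3).
$$
Let $U'$ be the field obtained after all the replacements. Summing the errors, we get
$$
|\mathbb E\langle f\rangle_U-\mathbb E\langle f\rangle_{U'}|\le C_f\big(\gamma+C(\gamma)/N\big). \tag{6.4}
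$$

The field $U'$ is a Gaussian hybrid with bounded deficit, plus at most $\kappa$ independent copies of $\gamma g_\gamma(y)$. For each fixed number of copies, the Gibbs measure is cascading by Corollary 6.3 and repeated use of Lemma 6.1(i). The number of copies is tight and independent of the fields. Hence $\mathbb E\langle f\rangle_{U'}\to\pi(f)$. Let $N\uparrow\infty$ and then $\gamma\downarrow0$ in (6.4). $\square$

Theorem 1.3 is the case $A=\{1,\dots,M\}$.

### 6.3. Lump masses: Proof of Corollary 1.4

The passage from overlap arrays to subsets of $\mathcal S_N$ is in the spirit of [T3, J]. Under $\mathrm{RPC}(\zeta_b)$ the array $Q$ is ultrametric and takes values in $\{0\}\cup[q,1]$. So the relation $Q_{ll'}>q/2$ defines an exchangeable partition of $\mathbb N$.

The Ghirlanda–Guerra identities say that, given the overlaps of the first $n$ replicas, $Q_{l,n+1}$ has law $\frac1n(\zeta_b+\sum_{l'\le n,\,l'\ne l}\delta_{Q_{ll'}})$. Hence $n+1$ joins a given block of current size $j$ with probability $(j-w)/n$. By [Pi], the blocks have frequencies which sum to one, and the ranked frequencies have law $\mathrm{PD}(w,0)$.

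Draw auxiliary replicas $\bar\sigma^1,\bar\sigma^2,\dots$ from $\mathcal G_{U^H}$, and put
$$
E_j=\{\sigma:|R(\sigma,\bar\sigma^j)|>q/2\}\setminus(E_1\cup\dots\cup E_{j-1}).
$$
These sets are symmetric, and almost surely they partition $\mathcal S_N$. The fraction of $n$ further replicas lying in $E_j$ approximates $\mathcal G_{U^H}(E_j)$ to within $n^{-1/2}$ in $L^2$. This fraction is a function of the absolute overlaps, almost surely continuous under the limit law.

By Theorem 1.3, the finite-dimensional laws of $(\mathcal G_{U^H}(E_j))_j$ therefore converge. In the limit, the $j$-th entry is the frequency of the block with least element $j$, or zero if there is no such block. These entries sum to one, so the convergence holds in law in $\ell^1$. Let $(\mathcal C_j)$ be the sets $E_j$ ranked by mass. Ranking is continuous in $\ell^1$, and (i) follows.

Two further replicas lie in $E_1\cup\dots\cup E_{j}$ with probability tending to one as $N\uparrow\infty$ and then $j\uparrow\infty$. In the limit array, transitivity shows that they lie in the same set exactly when they belong to the same block. This proves (ii).

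For (iii), put $E_j^+=\{\sigma\in E_j:R(\sigma,\bar\sigma^j)>0\}$, and take any subsequential limit of the signed overlaps. By the Dovbysh–Sudakov theorem [P2, Chapter 1], its off-diagonal entries are scalar products of independent samples from a random measure on a Hilbert space. Since $\zeta_b$ is carried by $\{0,q\}$, continuity gives $|u\cdot u'|\in\{0,q\}$ for all $u,u'$ in the support of this measure, including $u=u'$. If $u\cdot u'=q$, there is equality in the Cauchy–Schwarz inequality, and so $u=u'$. Two replicas that have overlap $q$ with $\bar\sigma^j$ thus have overlap $q$ with each other. This proves (iii). $\square$

## 7. Sharpness: Proof of Theorem 1.5

**Proof of (i):** The function $\Lambda$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. Since $\alpha<\alpha_*(b)$, there is an $m\in(0,1)$ with $3c:=\lambda m^p-\Lambda(m)>0$. Choose $h>0$ with $P'(h)=m$. Then $\Lambda(m)=hm-P(h)+P(0)$.

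By a change of signs we may assume $\xi^1=(1,\dots,1)$. Put $\rho(\sigma)=2^{-N}e^{\beta X_1(\sigma)}$. Because $P$ is differentiable, the magnetization of the Gaussian model in the field $h$ concentrates at $m$. Restricting to configurations with magnetization near $m$ and using (3.1), we get
$$
\liminf_{N\uparrow\infty}\frac1N\mathbb EL_\rho(\sqrt\alpha\,\Xi)\ge\lambda m^p+P(h)-hm=P(0)+3c .
$$
Apply Proposition 3.2 to this $\rho$ and the hybrid $\sum_{\mu\ge2}X_\mu$. It gives $\ln Z(U^H)\ge N(P(0)+2c)$ with probability tending to one.

The same proposition shows that $N^{-1}\ln Z(U^G)$ and $N^{-1}\ln Z(\widetilde U^H)$ tend to $P(0)$ in probability. The configurations with $\max_\mu|m_\mu|\le\eta$ contribute at most $Z(\widetilde U^H)$ to $Z(U^H)$. Both assertions follow. $\square$

**Proof of (ii):** Use (5.1) with $\Psi=\ln Z$, and expand with remainder of order four. The third derivative of $\ln Z(V+tY)$ at $t=0$ is
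$$
\beta^3\big(\langle Y^3\rangle_V-3\langle Y^2\rangle_V\langle Y\rangle_V+2\langle Y\rangle_V^3\big).
$$
Its mean vanishes for $Y=G_\mu$. For $Y=X_\mu$ we use (5.2), together with the identity
$$
\big\langle1-3R_{12}^p+2(R_{12}R_{13}R_{23})^{p/2}\big\rangle=\langle\Delta\rangle ,
$$
which holds by the symmetry between replicas. Bounding the remainders by (4.5), we obtain
$$
\mathbb E\ln Z(U^H)-\mathbb E\ln Z(U^G)=\frac{\beta^3\varepsilon^3}6\binom p{p/2}^{3/2}\sum_{\mu\le M}\Big(\mathbb E\langle\Delta\rangle_{V_\mu}+O(N^{-1})\Big).
$$

We claim that $\mathbb E\langle\Delta\rangle_{V_\mu}=\mathbb E\langle\Delta\rangle_{U^G}+o(1)$, uniformly in $\mu$. For $p\ge6$, adding $G_\mu$ to $V_\mu$ costs $O(\varepsilon)$ by (3.5), and the replacements of Section 5 cost $O(\delta_N)$. For $p=4$, $\Delta$ is a continuous function of the absolute overlaps. Proposition 6.4 then applies to $U^G$, and to $V_\mu$ along any sequence $\mu=\mu(N)$. This proves the claim. As $M\varepsilon^3\sim\alpha N^{2-p/2}$, the expansion follows.

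Finally, $\Delta$ is the determinant of a positive semidefinite matrix with unit diagonal, so $0\le\Delta\le1$. It equals one when the three overlaps vanish. By the rule for joining blocks in Section 6.3, this event has probability $w^2$ under $\mathrm{RPC}(\zeta_b)$; for $b\le b_c$ the same holds with $w=1$. Since $\mathcal G_{U^G}$ is cascading, $\liminf_N\mathbb E\langle\Delta\rangle_{U^G}\ge w^2$. $\square$
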